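\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde F}

\begin{document}

\title{On the complete set of relations of Kaneko--Ohno type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
\noindent{\bf Abstract.} There are $\lfloor k^2/4\rfloor$ sums of multiple zeta-star values of weight $k$ with fixed depth and height. Modulo polynomials in Riemann zeta values, the Kaneko--Ohno duality proved by Li leaves about $k^2/8$ of them. We prove a finer duality, whose square is that of Kaneko and Ohno. We then give an explicit system of relations which leaves about $k^2/16$ sums, count these exactly in every weight, and prove that no further relation holds for motivic multiple zeta values.

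\noindent{\bf 2020MSC}: 11M32, 33C20, 11F67
\end{quote}
}

\section{Introduction}

An index $\mathbf k=(k_1,\ldots,k_n)$ of positive integers with $k_1\geqslant2$ has weight $k_1+\cdots+k_n$, depth $n$ and height $\#\{i\mid k_i\geqslant2\}$. Its multiple zeta value and multiple zeta-star value are
$$\zeta(\mathbf k)=\sum_{m_1>\cdots>m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}},\qquad
\zeta^\star(\mathbf k)=\sum_{m_1\geqslant\cdots\geqslant m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}}.$$
By a theorem of Ohno and Zagier \cite{oz}, the sum of the $\zeta(\mathbf k)$ of given weight, depth and height lies in $\mathcal P=\Q[\zeta(2),\zeta(3),\zeta(5),\ldots]$.

Write $X_0^\star(k,n,s)$ for the corresponding sum of the $\zeta^\star(\mathbf k)$, with weight $k$, depth $n$ and height $s$, and put
$$\Phi=\Phi_0^\star(u,v,t)=\sum_{k\geqslant n+s,\ n\geqslant s\geqslant1}X_0^\star(k,n,s)u^{k-n-s}v^{n-s}t^{2s-2}.$$
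Aoki, Kombu and Ohno \cite{ako} expressed $\Phi$ as a ${}_3F_2$-series at $1$. With $\alpha+\beta=u+v$ and $\alpha\beta=uv-t^2$, their formula reads
\begin{equation}\label{ako}
\Phi=\sum_{n=1}^\infty\frac{(1-v+\alpha)_{n-1}}{(1-v)_n\,(n-\beta)},\qquad (x)_n=x(x+1)\cdots(x+n-1).
\end{equation}
Kaneko and Ohno \cite{ko} conjectured that
$$(-1)^mX_0^\star(m+n+1,n+1,s)-(-1)^nX_0^\star(m+n+1,m+1,s)\in\mathcal P\qquad(m,n\geqslant s),$$
and settled the case $s=1$ (see also \cite{yamazaki}). Li \cite[Theorem 2.2]{li} proved the conjecture by evaluating $u\Phi_0^\star(-u,v,t)-v\Phi_0^\star(-v,u,t)$ in gamma functions. Related later work treats interpolated and polynomial multiple zeta values \cite{lq,hms}, finite and symmetric ones \cite{sakurada}, and indices containing a fixed end string \cite{charlton}.

Li's theorem bounds the dimension of the span of the sums of weight $k$ modulo $\mathcal P$ by $\binom{\lceil k/2\rceil}{2}\sim k^2/8$. The sum formula and the Aoki--Ohno relation \cite{ao}
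\begin{equation}\label{ao}
\sum_nX_0^\star(k,n,s)=2\binom{k-1}{2s-1}(1-2^{1-k})\zeta(k)
\end{equation}
lower this bound only by $O(k)$. We know of no earlier bound of smaller leading order.

In this paper we ask for all rational linear combinations of the $X_0^\star(k,n,s)$ of weight $k$ that lie in $\mathcal P$. We give an explicit space of such combinations, of codimension asymptotic to $k^2/16$. These relations are unconditional statements about real numbers. We also prove that they are the only ones for motivic multiple zeta values. Their completeness for real numbers would follow from the period conjecture, and is not claimed here.

Section 2 contains the statements. The new duality is proved in Section 3, and the motivic coaction on $\Phi$ is computed in Section 4. Section 5 completes the classification.

\section{Statement of the main result}

\subsection{Main theorem}

Put $\gamma=u-v$. Then
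$$2u=\alpha+\beta+\gamma,\qquad 2v=\alpha+\beta-\gamma,\qquad 4t^2=(\alpha-\beta)^2-\gamma^2,$$
and $\Q[u,v,t^2]$ is the ring of polynomials in $\alpha,\beta,\gamma$ symmetric in $\alpha,\beta$. We regard $\Phi$ as a function of $(\alpha,\beta,\gamma)$ and set
$$F=\frac1v\Bigl(\Phi-\frac1{\alpha\beta}\Bigr),\qquad(\omega_1,\omega_2,\omega_3,\omega_4)=(\alpha-u,\beta-u,u,-v),\qquad\Pi=\prod_{i=1}^4\Gamma(\omega_i).$$
The $\omega_i$ are permuted when we permute $\alpha,\beta,\gamma$ or change two of their signs.

\begin{thm}\label{dual}
We have
\begin{equation}\label{new}
F(\alpha,\beta,\gamma)-F(\alpha,-\beta,-\gamma)=\frac{\Pi}{2\pi}\,\frac{\cos\pi\alpha-\cos\pi(\beta+\gamma)}{\sin\pi\beta}.
\end{equation}
\end{thm}

The full list of relations needs some notation. Put $e=\alpha\beta\gamma$ and $(A,B,C)=(\alpha^2,\beta^2,\gamma^2)$. Let $R=\Q[A+B,AB,C]$, graded by the degree in $A,B,C$, and let $S\subset R$ be the ring of symmetric polynomials in $A,B,C$. For $f=f(A,B,C)\in R$ put
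$$f^\flat(a,b)=f\bigl(0,(a+b)^2,(a-b)^2\bigr),\qquad f^\sharp(a,b)=f\bigl((a+b)^2,(a-b)^2,0\bigr).$$
For a function $f$ of $(\alpha,\beta,\gamma)$ put
\begin{align*}
\langle f\rangle_2&=f(\eps,z,-3z),\\
\langle f\rangle_3&=f(\eps,2z,-4z)+\tfrac12f(\eps,4z,-2z)-\tfrac12f(4z,2z,-\eps).
\end{align*}
Define linear forms $\ell_m,\ell'_m$ on $R$, for $m=2,3$, by
$$\langle f\rangle_m|_{z=1}=\ell_m(f)+\ell'_m(f)\eps^2+O(\eps^4).$$
Thus $\ell_2(f)=f^\flat(2,-1)$ and $\ell_3(f)=f^\flat(3,-1)+\frac12f^\flat(3,1)-\frac12f^\sharp(3,1)$. Let
$$N_d=\{f\in R_d\mid\ell_2(f)=\ell_3(f)=0\},\qquad N=\bigoplus_dN_d,$$
where $N_d=0$ for $d<0$. This is an $S$-module containing $e^2R$.

We have $f\in e^2R$ exactly when $f^\flat=f^\sharp=0$, and $\ell'_m(e^2f)=(m^2-1)^2\ell_m(f)$. Hence a homogeneous $f\in R$ is determined modulo $e^2N$ by $f^\flat$, $f^\sharp$, $\ell'_2(f)$ and $\ell'_3(f)$.

For odd $r\geqslant3$ let
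$$q_r=\frac{\omega_1^r+\omega_2^r+\omega_3^r+\omega_4^r}{re}\in S,\qquad \bar q_r=q_r^\flat=q_r^\sharp=\frac{a^{r-1}-b^{r-1}}{a^2-b^2}.$$
Note that $q_3=1$. Put $h_3=0$, and for odd $r\geqslant5$ choose $h_r\in N_{(r-3)/2}$ with
\begin{align}
h_r^\flat&=\frac{(a+b)^r-a^r-b^r}{ab(a+b)}-3\bar q_r,\label{h1}\\
h_r^\sharp&=(1-2^{1-r})\frac{(a+b)^{r-1}-(a-b)^{r-1}}{ab}-3\bar q_r,\label{h2}\\
4m^2\ell'_m(h_r)&=\binom{r-1}2+m(m+1)\bar q_r(m,1)\qquad(m=2,3).\label{h3}
\end{align}
Such polynomials exist by Proposition \ref{key}. Put $h_{i,j}=q_ih_j-q_jh_i$ for odd $i,j\geqslant3$. Finally, consider the condition
\begin{equation}\label{three}
\sum_{\mathrm{cyc}(a,b,c)}(a+b)(a-b)^2f^\flat(a,b)=0\quad\text{whenever }a+b+c=0,
\end{equation}
and define
$$M_k=\begin{cases}
ve\bigl(\sum_{i+j=k}\Q\,h_{i,j}+e^2N_{(k-12)/2}\bigr),&k\text{ even},\\[3pt]
ve^2\{f\in N_{(k-9)/2}\mid f\text{ satisfies \eqref{three}}\},&k\text{ odd}.
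\end{cases}$$
This space does not depend on the choice of the $h_r$. It lies in the space $\Q[u,v,t^2]_{k-2}$ of forms of degree $k-2$ in $u,v,t$.

\begin{thm}\label{main}
Let $k\geqslant2$, let $L\colon\Q[u,v,t^2]_{k-2}\to\Q$ be linear, and put
$$X_L=\sum_{n,s}L(u^{k-n-s}v^{n-s}t^{2s-2})\,X_0^\star(k,n,s).$$
\begin{enumerate}
\item If $L(M_k)=0$, then $X_L\in\mathcal P$.
\item The motivic version of $X_L$ is a polynomial over $\Q$ in the motivic Riemann zeta values if and only if $L(M_k)=0$.
\item We have $M_k=0$ for $k\leqslant7$ and $k=9$, and $\dim M_{11}=1$. For all other $k$,
$$\dim M_k=\begin{cases}
\bigl\lfloor\frac{(k-5)^2}{16}\bigr\rfloor-\bigl\lfloor\frac{k+3}6\bigr\rfloor,&k\text{ odd},\\[4pt]
\bigl\lfloor\frac{(k-8)^2}{16}\bigr\rfloor+\bigl\lfloor\frac{k-2}6\bigr\rfloor-1,&k=14,16,18,20,22,26,\\[4pt]
\bigl\lfloor\frac{(k-8)^2}{16}\bigr\rfloor+\bigl\lfloor\frac{k-2}6\bigr\rfloor,&\text{other even }k.
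\end{cases}$$
\end{enumerate}
\end{thm}

\subsection{Some remarks}

Since $F$ is symmetric in $\alpha,\beta$, Theorem \ref{dual} describes its behaviour under $(\alpha,\beta,\gamma)\mapsto(-\beta,\alpha,-\gamma)$. The square of this map is $(u,v,t^2)\mapsto(-v,-u,t^2)$. Two applications of \eqref{new} give
\begin{equation}\label{old}
F(\alpha,\beta,\gamma)-F(-\alpha,-\beta,\gamma)=\frac\Pi{2\pi}(\cot\pi\alpha+\cot\pi\beta)\bigl(\cos\pi(\alpha-\beta)-\cos\pi\gamma\bigr).
\end{equation}
After replacing $u$ by $-u$ and using the reflection formula, this is Li's theorem.

By Theorem \ref{main}, the sums of weight $k$ span a space of dimension at most $\dim M_k$ modulo $\mathcal P$, with equality in the motivic setting. The first values are as follows.
$$\begin{array}{c|ccccccccccccc}
k&8&9&10&11&12&13&14&15&16&17&18&19&20\\\hline
\text{sums}&16&20&25&30&36&42&49&56&64&72&81&90&100\\
\text{left by \eqref{old}}&6&10&10&15&15&21&21&28&28&36&36&45&45\\
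\dim M_k&1&0&1&1&2&2&3&3&5&6&7&9&11
\end{array}$$

Equations \eqref{h1} and \eqref{h2} give
\begin{equation}\label{h57}
4h_5=9(A+B)-C,\quad16h_7=54(A+B)^2-75AB+12(A+B)C-2C^2.
\end{equation}
For example, $M_8=\Q\,veh_5$. Since $\zeta^\star(6,1,1)\equiv\zeta(6,2)$ modulo $\mathcal P$, the weight $8$ part of $\Phi$ is congruent to
$$\tfrac14v(u-v)(uv-t^2)(4u^2+uv+4v^2+9t^2)\,\zeta(6,2).$$

Li \cite{li} expected that a single sum $X_0^\star(k,n,s)$ is in general not in $\mathcal P$. Motivically we can list all the exceptions. By Theorem \ref{main}, only $k=8$ and $k\geqslant10$ need to be considered.

\begin{cor}\label{single}
Let $k=8$ or $k\geqslant10$. Put $\nu=1$ if $k$ is even and $\nu=2$ if $k$ is odd. The motivic version of $X_0^\star(k,n,s)$ is a polynomial in motivic Riemann zeta values if and only if
$$n=s\quad\text{or}\quad\min(n-2,\ k-n-1,\ k-2s-1)<\nu.$$
\end{cor}

\section{A result about the generating function}

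We prove Theorem \ref{dual}. Through \eqref{ako} it is an identity of the same kind as the classical three-term relations for ${}_3F_2(1)$ in \cite[Chapter 3]{bailey}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{dual}]
We may take $\alpha,\beta,\gamma$ real, small and generic. Put $a=v$, $b=\beta-v$, $\Phi'=\Phi(-\alpha,\beta,-\gamma)$ and
$$P_n=\frac{(1-a+\alpha)_n}{(1-a)_n},\qquad P'_n=\frac{(1-b-\alpha)_n}{(1-b)_n},\qquad\Sigma_n=\sum_{i+j=n-1}P_iP'_j.$$
By \eqref{ako},
$$\alpha\Phi=\sum_{n\geqslant1}\frac{P_n-P_{n-1}}{n-\beta},\qquad-\alpha\Phi'=\sum_{n\geqslant1}\frac{P'_n-P'_{n-1}}{n-\beta}.$$
For $i+j=n$ write $n-\beta=(i-a)+(j-b)$. The relation $(i-a)P_i=(i-a+\alpha)P_{i-1}$ and its analogue for $P'_j$ give
$$(n-\beta)\Sigma_{n+1}=(n+1-\beta)\Sigma_n-bP_n-aP'_n.$$
Divide by $(n-\beta)(n+1-\beta)$ and sum over $n\geqslant0$. Summation by parts yields
$$\lim_{n\to\infty}\Sigma_n/n=1-\alpha(b\Phi-a\Phi').$$

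On the other hand, $P_n\sim n^\alpha\Gamma(1+\omega_4)/\Gamma(1-\omega_2)$ and $P'_n\sim n^{-\alpha}\Gamma(1+\omega_1)/\Gamma(1-\omega_3)$. So the limit is the product of these two gamma quotients with $\int_0^1x^\alpha(1-x)^{-\alpha}dx$. Therefore
\begin{equation}\label{gam}
F(\alpha,\beta,\gamma)-F(-\alpha,\beta,-\gamma)=-\frac{\Gamma(1+\alpha)\Gamma(1-\alpha)\Gamma(1+\omega_1)\Gamma(1+\omega_4)}{\alpha\omega_1\omega_4\,\Gamma(1-\omega_2)\Gamma(1-\omega_3)}.
\end{equation}
The right-hand side equals $-\Pi\sin\pi\omega_2\sin\pi\omega_3/(\pi\sin\pi\alpha)$. Since $\omega_3+\omega_2=\beta$ and $\omega_3-\omega_2=\alpha+\gamma$, exchanging $\alpha$ and $\beta$ gives \eqref{new}.
\end{proof}

\section{A result about the motivic coaction}

We identify $\mathbf k$ with the word $x^{k_1-1}y\cdots x^{k_n-1}y$. Let $\mathcal H$ be Brown's algebra of motivic multiple zeta values $\zm(w)$ \cite{brown}. It is graded by weight, and the period map sends $\zm(w)$ to $\zeta(w)$. Motivic star values are defined by the usual expansion into non-star values. From now on $r$ denotes an odd integer $\geqslant3$. We use three known facts.

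\begin{itemize}
\item[(M1)] Duality and the regularized double shuffle relations hold in $\mathcal H$ \cite{brown,soud,fur1}. By \cite{ikz} they imply Ohno's relation $\zm(O(w))=\zm(O(\tau w))$ for $w\in x\Q\langle x,y\rangle y$. Here $O$ is the substitution $y\mapsto(1-\beta x)^{-1}y$, and $\tau$ is the anti-automorphism exchanging $x$ and $y$.
\item[(M2)] There is an isomorphism of algebra comodules $\mathcal H\cong\Q\langle f_3,f_5,\ldots\rangle\otimes\Q[f_2]$, with the shuffle product on the first factor, such that $\zm(2)=f_2$ and $\zm(r)=f_r$ \cite{brown}. Deleting an initial letter $f_r$ is a derivation $\partial_r$. An element of weight $k\geqslant2$ killed by all $\partial_r$ with $r<k$ lies in $\Q\zm(k)$.
\item[(M3)] Let $\mathbf Z=\sum_w\zm(w)w$, with shuffle regularization. There is a Lie polynomial $\sigma=\sigma_r(x,y)$ of degree $r$ over $\Q$ such that $\partial_r\mathbf Z=\sigma\mathbf Z+D\mathbf Z$, where $D$ is the derivation with $Dx=0$ and $Dy=[y,\sigma]$. This is the Ihara--Goncharov formula \cite[Section 3.1]{brown}.
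\end{itemize}

We keep the letters $\Phi,F$ for the motivic series, and put $\tF=F-3/e$ and $d_r=-eq_r$. The weight $k$ part of $\tF$ is homogeneous of degree $k-3$, so identities between the real series can also be separated by weight.

\begin{prop}\label{key}
There are $h_r\in N_{(r-3)/2}$, with $h_3=0$ and satisfying \eqref{h1}--\eqref{h3} for $r\geqslant5$, such that
\begin{equation}\label{coact}
\partial_r\tF=d_r\tF+h_r.
\end{equation}
\end{prop}

The proof evaluates $\mathbf Z$ on small matrices, as is done for other hypergeometric functions in \cite{bd,fur2}, and uses the method of \cite{brown} for lifting real identities. We first lift \eqref{ako}. Similar calculations with words appear in \cite{li2}.

\begin{lem}\label{word}
We have $\Phi=\zm\bigl(x(1-\beta x)^{-1}(1-vx-\alpha y)^{-1}y\bigr)$.
\end{lem}

\begin{proof}
Expanding star values into non-star values amounts to collecting equal summation variables. Since $1-\frac vj-\frac{t^2}{j(j-u)}=\frac{(j-\alpha)(j-\beta)}{j(j-u)}$, it turns $\Phi$ into
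$$\sum_{n\geqslant1}\frac1{(n-\alpha)(n-\beta)}\prod_{j<n}\Bigl(1+\frac{vj-\alpha\beta}{(j-\alpha)(j-\beta)}\Bigr).$$
In terms of words, $\Phi=\zm(O(w))$ with
$$w=\frac x{1-\alpha x}\,y\Bigl(1-\frac{v-\alpha\beta x}{1-\alpha x}\,y\Bigr)^{-1}=x(1-\alpha x-vy+\alpha\beta yx)^{-1}y.$$
Now $\tau w=x(1-vx-\alpha y(1-\beta x))^{-1}y$, and $O(\tau w)$ is the series in the statement. Apply (M1).
\end{proof}

\begin{lem}\label{first}
There are $h_r\in N_{(r-3)/2}$ satisfying \eqref{coact}, \eqref{h1} and \eqref{h2}. In particular $h_3=0$.
\end{lem}

\begin{proof}
For a series $W$ in $x,y$, let $W_yy$ be its part ending in $y$. Put
$$X=\begin{pmatrix}\beta&1\\0&v\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\0&\alpha\end{pmatrix}.$$
By Lemma \ref{word}, $\Phi$ is the $(1,2)$-entry of $\mathbf Z_y(X,Y)$. By (M3),
$$\partial_r\mathbf Z_y=\sigma_y+\sigma\mathbf Z_y+D\mathbf Z_y+\mathbf Z_y(y\sigma_y-\sigma).$$
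Modulo the second derived Lie algebra, write $\sigma\equiv\varphi(\operatorname{ad}x,\operatorname{ad}y)[x,y]$. For commuting arguments $\sigma_y=x\varphi(x,y)$. With $\lambda=\varphi(\beta-v,-\alpha)$ we have
$$\sigma(X,Y)=\lambda[X,Y]=\lambda\alpha(X-\beta)+\lambda(\beta-v)Y.$$
So after substituting $X,Y$, the derivation $D$ becomes $W\mapsto[W,\lambda\alpha X]$, and
$$\partial_r\mathbf Z_y=\sigma_y+\lambda(\beta-v)[Y,\mathbf Z_y]+\mathbf Z_yY\sigma_y.$$
Put $\psi(x,y)=xy\varphi(x,y)$. The $(1,2)$-entry of the last equation is
$$\partial_r\Phi=\bigl(\psi(v,\alpha)+\psi(\beta-v,-\alpha)\bigr)\Phi+c_r,$$
where $c_r\in\Q[u,v,t^2]_{r-2}$ is the image under $\partial_r$ of the weight $r$ part of $\Phi$.

At $v=0$ the harmonic product gives
$$1-\alpha\beta\Phi=\exp\sum_{n\geqslant2}\frac{\zm(n)}n\bigl(\alpha^n+\beta^n-(\alpha+\beta)^n\bigr),$$
both sides being the expansion of $\prod_j\frac{j(j-u)}{(j-\alpha)(j-\beta)}$. Applying $\partial_r$ we find $r\psi(x,y)=x^r-y^r-(x-y)^r$. Hence $\partial_r\Phi=d_r\Phi+c_r$ for all $v$. We also find $c_r=\gamma q_r$ at $v=0$. Thus $g_r=(c_r-\gamma q_r)/v$ is a polynomial, and $\partial_rF=d_rF+g_r$.

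Lift the right-hand side of \eqref{gam} to $\mathcal H$ by expanding $\log\Gamma$ in zeta values. On this lift $\partial_r$ acts as multiplication by $d_r$. So the difference $\Delta$ of the two motivic sides has period zero and satisfies
$$\partial_r\Delta=d_r\Delta+g_r(\alpha,\beta,\gamma)-g_r(-\alpha,\beta,-\gamma).$$
It vanishes in weights $0$ and $1$. If it vanishes in weights below $k$, its weight $k$ part is a multiple of $\zm(k)$ by (M2), and is zero because its period is zero. Hence $\Delta=0$ and $g_r(\alpha,\beta,\gamma)=g_r(-\alpha,\beta,-\gamma)$. As $g_r$ is symmetric in $\alpha,\beta$ and has even degree $r-3$, it lies in $R$. Now $h_r=g_r-3q_r$ satisfies \eqref{coact}.

Where $e=0$ all $d_r$ vanish. There the weight $r$ part of $\Phi$ is $c_r\zm(r)$ by (M2), so $c_r$ can be read off from the real series. Equations \eqref{ako} and \eqref{ao} give
$$c_r|_{\alpha=0}=\frac{(u+v)^{r-1}-v^{r-1}}u,\qquad c_r|_{\gamma=0}=(1-2^{1-r})\frac{(v+t)^{r-1}-(v-t)^{r-1}}t.$$
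Taking $(u,v)=(a,b)$ in the first and $(v,t)=(a,b)$ in the second, we obtain \eqref{h1} and \eqref{h2}. These give $\ell_2(g_r)=2^{r-1}-1=3\ell_2(q_r)$ and $\ell_3(g_r)=(3^r-3)/8=3\ell_3(q_r)$. So $h_r\in N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It remains to prove \eqref{h3}. Fix $m\in\{2,3\}$, write $\langle\ \rangle$ for $\langle\ \rangle_m$, and put $\delta=\eps/2$, $\theta=\pi z$, $\kappa=1-\cos\pi\eps$. At every point occurring in $\langle\ \rangle$ we have
$$v=mz+\delta,\qquad e=-(m^2-1)\eps z^2,\qquad\{\omega_i\}=\{\delta\pm z,\,-\delta\pm mz\}.$$
We expand everything in powers of $\eps$, with Laurent series in $z$ as coefficients.

\emph{Step 1.} At these points put $\chi=\exp\sum_rd_r\zm(r)$, so that
\begin{equation}\label{chi}
\chi^{-1}=1-(m^2-1)\eps\sum_r\bar q_r(m,1)\zm(r)z^{r-1}+O(\eps^2).
\end{equation}
By \eqref{coact} and $\ell_m(h_r)=0$,
$$\partial_r(\langle\tF\rangle/\chi)=\langle h_r\rangle/\chi=\ell'_m(h_r)\eps^2z^{r-5}+O(\eps^3).$$
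The common kernel of the $\partial_r$ is $\Q[f_2]$, so this determines the odd weight part of $\langle\tF\rangle/\chi$ modulo $\eps^3$. Now pass to periods, and put
$$H=\Bigl(\frac1{m-1}-\frac\kappa m\Bigr)\frac\pi{\sin\pi\eps}\,\frac{\Gamma(-mz-\delta)\Gamma(\delta-z)}{\Gamma(1-mz+\delta)\Gamma(1-z-\delta)},\qquad G=\langle\tF\rangle-H.$$
The expansion of $H/\chi$ involves only even zeta values. Hence
\begin{equation}\label{odd}
\text{the odd weight part of }G/\chi\text{ is }\ \eps^2\sum_r\ell'_m(h_r)\zeta(r)z^{r-5}+O(\eps^3).
\end{equation}

\emph{Step 2.} By \eqref{new} and \eqref{old}, and by the reflection formula,
\begin{align*}
\langle\tF\rangle(z)-\langle\tF\rangle(-z)&=\frac\Pi{2\pi}(2\sin^2\theta-\kappa)\frac{\cos(m-2)\theta}{\sin\theta},\\
H(z)-H(-z)&=\frac\Pi\pi\Bigl(\frac1{m-1}-\frac\kappa m\Bigr)\sin(m-1)\theta.
\end{align*}
Let $\Theta(z)=\sum_{n\geqslant1}(n-z)^{-3}=\sum_{k\geqslant3}\binom{k-1}2\zeta(k)z^{k-3}$. We have $\Pi=\pi^2/(mz^2\sin\theta\sin m\theta)+O(\eps)$ and $\pi^3\cos\theta/\sin^3\theta=\sum_{n\in\mathbb Z}(z-n)^{-3}$. Subtracting the two identities gives
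\begin{equation}\label{refl}
\begin{split}
G(z)-G(-z)&=-\frac{\Pi\kappa\cos\theta\sin m\theta}{2\pi m\sin^2\theta}\\
&=\frac{\eps^2}{4m^2z^2}\bigl(\Theta(z)-\Theta(-z)-z^{-3}\bigr)+O(\eps^3).
\end{split}
\end{equation}

By Lemma \ref{word},
$$\Phi=\iint_{0<t_1<t_2<1}\Bigl(\frac{1-t_1}{1-t_2}\Bigr)^\alpha\Bigl(\frac1{t_2}\Bigr)^\beta\Bigl(\frac{t_2}{t_1}\Bigr)^v\frac{dt_1\,dt_2}{(1-t_1)t_2}.$$
So $\Phi$ is holomorphic and bounded for $\Re\alpha,\Re\beta,\Re v<1/2$. In the region $\Re z<1/10$, $|\eps|<1/10$, the function $\eps z^2v(z-\delta)G$ is therefore holomorphic. Together with Stirling's formula for $H$, the bound also gives $\eps G=O(1/|z|)$ there, uniformly as $|z|\to\infty$.

Consider the coefficient of $\eps^j$, $j\leqslant2$, in $G-\eps^2\Theta/(4m^2z^2)$. It is holomorphic for $\Re z<1/10$ except for a pole at $0$, and tends to $0$ at infinity. By \eqref{refl} it extends to the whole plane with the same properties. By Liouville's theorem it is a polynomial in $1/z$ without constant term. In particular it has only terms of weight at most $j+2$.

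\emph{Step 3.} Up to terms of weight at least $3$, direct expansion gives
$$\langle\tF\rangle=\frac{z+\delta}{(m-1)\eps z^2v}+\frac{\zeta(2)}v+\cdots,\qquad H=\frac1{(m-1)\eps(z-\delta)v}+\frac{\zeta(2)}v+\cdots.$$
Combined with Step 2, this shows that for some constant $c$
$$G=-\frac\eps{4m(m-1)z^4}+\frac{c\,\eps}z+\frac{\eps^2\Theta(z)}{4m^2z^2}+G_1+O(\eps^3),$$
where $G_1=O(\eps^2)$ has only terms of weight at most $4$. The weight $3$ part of \eqref{odd} forces $c=0$. Multiplying by \eqref{chi} and comparing with \eqref{odd} in weight $r\geqslant5$, we obtain \eqref{h3}.
\end{proof}

\section{Proof of the main theorem}

We use the $h_r$ of Proposition \ref{key}.

\begin{lem}\label{crit}
The motivic version of $X_L$ is a polynomial in motivic Riemann zeta values if and only if $L$ kills the span $M'_k$ of the polynomials
$$ve^{p+1}q_{r_1}\cdots q_{r_p}h_{i,j}\qquad(p\geqslant0,\ r_1+\cdots+r_p+i+j=k).$$
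\end{lem}

\begin{proof}
By (M2), an element of $\mathcal H$ is such a polynomial exactly when its coefficient of $f_{r_1}\cdots f_{r_n}f_2^l$ is always symmetric in $r_1,\ldots,r_n$. In positive weight $\Phi$ agrees with $v\tF$, and \eqref{coact} gives
$$\partial_{r_n}\cdots\partial_{r_1}\tF=d_{r_1}\cdots d_{r_n}\tF+d_{r_1}\cdots d_{r_{n-1}}h_{r_n}.$$
This is symmetric in $r_1,\ldots,r_{n-1}$. Exchanging $r_{n-1}=i$ and $r_n=j$ changes it by $\pm e\,d_{r_1}\cdots d_{r_{n-2}}h_{i,j}$.
\end{proof}

To compute $M'_k$, put $U=a^2$, $V=b^2$ and $W_\pm=(a\pm b)^2$. The map $f\mapsto f^\flat$ identifies $S/e^2S$ with the ring $\bar S$ of symmetric polynomials in $U,V$, or equivalently in $W_+,W_-$. Let $Q_n=(U^n-V^n)/(U-V)$, so that $\bar q_{2n+1}=Q_n$. Define an $\bar S$-linear map
$$\eta\colon\bar S[Z]\to N/e^2N,\qquad\eta(1)=0,\quad\eta(Z^n)=h_{2n+1}\quad(n\geqslant1).$$
It lowers the total degree in $U,V,Z$ by one. Put
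$$K_0=(Z-U)(Z-V),\qquad K_1=(Z-W_+)(Z-W_-).$$
If $g(Z)\in\bar S[Z]$ is divisible by $K_0$, then \eqref{h1}--\eqref{h3} give
\begin{align}
ab\,\eta(g)^\flat&=g(W_+),\label{e1}\\
ab\,\eta(g)^\sharp&=g(W_+)-g(W_-)-g(W_+/4)+g(W_-/4),\label{e2}\\
4m^2\ell'_m(\eta(g))&=g'(1)+2g''(1)-(m^2+m+1)g'(0).\label{e3}
\end{align}
In \eqref{e3} we set $(U,V)=(m^2,1)$, and its last term accounts for $h_3=0$.

Let $\Lambda$ be the ring of symmetric polynomials in $U,V,Z$. Then $\bar S[Z]$ is free over $\Lambda$ with basis $1,Z,Z^2$, and
$$\mathcal L:=\Lambda+\Lambda Z=\Bigl\{g\in\bar S[Z]\Bigm|\sum_{\mathrm{cyc}(U,V,Z)}(U-V)g=0\Bigr\}.$$
Note that $Q_n\in\mathcal L$ and $K_1=(U+V+Z)^2-4(UV+VZ+ZU)\in\Lambda$.

\begin{lem}\label{ker}
We have $\eta(K_0K_1\mathcal L)=\{f\in N\mid f^\flat=0\}/e^2N$. Moreover $\dim N_0=0$, $\dim N_1=1$, and $\dim N_n=\lfloor(n+2)^2/4\rfloor-2$ for $n\geqslant2$.
\end{lem}

\begin{proof}
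Put $\Omega=W_+W_-(W_+-4W_-)(W_--4W_+)$. If $f\in N$ is homogeneous and $f^\flat=0$, then $AB$ divides $f$ and $f^\sharp(3,1)=0$. So $f^\sharp\in\Omega\bar S$.

At both points $Z=W_\pm/4$ the value of $K_0K_1$ is $-3\Omega/256$. Hence
$$\eta(K_0K_1g)^\flat=0,\qquad\eta(K_0K_1g)^\sharp=\frac{3\Omega}{64}\,\frac{g(W_+/4)-g(W_-/4)}{W_+-W_-}.$$
At $Z=W_+/4$ we have $4(U+V+Z)=3W_++2W_-$ and $16(UV+VZ+ZU)=3W_+^2+W_-^2$. Over the ring generated by these two forms, $\Q[W_+,W_-]$ is generated as a module by $1$ and $W_+$. So $g\mapsto g(W_+/4)$ maps $\mathcal L$ onto $\Q[W_+,W_-]$, and every element of $\Omega\bar S$ is some $\eta(K_0K_1g)^\sharp$ with $g\in\mathcal L$.

It remains to obtain $e^2R_n/e^2N_n$, which $(\ell'_2,\ell'_3)$ embeds in $\Q^2$. Let
$$\mu=2(U+V+Z)^2-5(UV+VZ+ZU)\in\Lambda.$$
Then $\mu(W_+/4)=\mu(W_-/4)$, so $\eta(K_0K_1)$ and $\eta(K_0K_1\mu)$ lie in $e^2R/e^2N$. We evaluate \eqref{e3} on these two elements.
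\begin{itemize}
\item For $m=2$, we have $K_0K_1=(Z-1)^2(Z-4)(Z-9)$ and $\mu=2Z^2-5Z+30$. The values are $691$ and $6\cdot3617$.
\item For $m=3$, we have $K_0K_1=(Z-1)(Z-4)(Z-9)(Z-16)$ and $\mu=2Z^2-10Z+155$. The values are $16\cdot691$ and $496\cdot3617$.
\end{itemize}
In particular $\eta(K_0K_1Q_{n+1})\neq0$. This suffices for $n\leqslant1$, where $\dim R_n/N_n=1$ because $R_0=\Q$ and $0\ne h_5\in N_1$.

For $n\geqslant2$ we also use $\eta(K_0K_1\mu Q_{n-1})$. The determinant of the two resulting vectors in $\Q^2$ is a nonzero multiple of
$$31\,\frac{Q_{n+1}(4,1)}{Q_{n-1}(4,1)}-6\,\frac{Q_{n+1}(9,1)}{Q_{n-1}(9,1)}.$$
This is $105$ for $n=2$, and exceeds $31\cdot16-6\cdot82>0$ for $n\geqslant3$. So the two elements form a basis of $e^2R_n/e^2N_n$. Finally, $\dim R_n=\lfloor(n+2)^2/4\rfloor$.
\end{proof}

\begin{lem}\label{oddlem}
The $S$-module $N$ is generated by the $h_r$. Furthermore
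\begin{equation}\label{triple}
\sum_{l,i,j}\Q\,q_lh_{i,j}+e^2N=\{f\in N\mid f\text{ satisfies \eqref{three}}\},
\end{equation}
and the degree $d$ part of this space has codimension $\lfloor d/3\rfloor$ in $N_d$.
\end{lem}

\begin{proof}
Let $f\in N_d$. The form $f^\flat\in\Q[W_+,W_-]$ vanishes at $(a,b)=(2,-1)$, so it is divisible by $(2a+b)(a+2b)=K_0(W_+)/ab$. Thus $f^\flat=\eta(K_0g)^\flat$ for some $g=\lambda_0+\lambda_1Z+\lambda_2Z^2$ of degree $d-1$, with $\lambda_i\in\Lambda$ unique modulo $K_1$. By Lemma \ref{ker}, $\eta$ is surjective. The first assertion follows by induction on the degree.

Condition \eqref{three} says that $\sum_{\mathrm{cyc}}(U-V)g$ vanishes at $(U,V,Z)=(a^2,b^2,c^2)$, that is, $\lambda_2\in K_1\Lambda$. Now $\Lambda/K_1\Lambda$ is a polynomial ring with generators of degrees $1$ and $3$, and $\lambda_2$ has degree $d-3$. This gives the codimension. By Lemma \ref{ker} it also shows that the right-hand side of \eqref{triple} is $\eta(K_0\mathcal L)$ modulo $e^2N$.

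Modulo $e^2N$, the left-hand side is spanned by the images under $\eta$ of
\begin{equation}\label{gen}
Q_l(Q_iZ^j-Q_jZ^i)=Q_l\,\frac{[U,Z]+[Z,V]}{U-V}\qquad(l,i,j\geqslant0),
\end{equation}
where $[X,Y]$ now stands for $X^iY^j-X^jY^i$. Adding $[V,U]$ to the numerator does not change the image, and makes the numerator alternating in $U,V,Z$. The result lies in $K_0Q_l\Lambda\subset K_0\mathcal L$. This proves one inclusion.

Conversely, let $g\in\mathcal L$ and $J=(U-V)^2K_0g$. Then $J$ is symmetric in $U,V$ and has cyclic sum zero. So $3J$ is the sum of $J(U,V,Z)-J(U,Z,V)$ and its image under $U\leftrightarrow V$. Hence $J$ is a linear combination of polynomials $U^l[V,Z]+V^l[U,Z]$. The operator
$$J\mapsto\frac{J(U,U,Z)+J(V,V,Z)-2J(U,V,Z)}{2(U-V)^2}$$
sends these to the polynomials \eqref{gen}, and sends our $J$ to $-K_0g$. This proves the other inclusion.
\end{proof}

In even weight, period polynomials enter, as they do for double zeta values \cite{gkz} and in the work of Ihara and Takao, where the prime $691$ also appears (see \cite{ihara,schneps}). We recall the facts we need. Let $k\geqslant4$ be even, let $w=k-2$, and let $\mathcal S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. Let $\mathcal W$ be the space of antisymmetric complex forms $P(a,b)$ of degree $w$, even in each variable, such that
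\begin{equation}\label{per}
P(a,b)=P(a,a+b)+P(a+b,b).
\end{equation}

For $\phi\in\mathcal S_k$ let $P_\phi$ be the even part of $\int_0^{i\infty}\phi(\tau)(a\tau+b)^wd\tau$. By the Eichler--Shimura theorem, $\phi\mapsto P_\phi$ is an isomorphism from $\mathcal S_k$ onto $\mathcal W/\mathbb C(a^w-b^w)$ \cite{kz}. For $m=2,3$, the Hecke operator $T_m$ acts on $P=P_\phi$ by
\begin{equation}\label{hecke}
T_mP=P(ma,b)+P(a,mb)+\frac{m-1}2\sum_\pm\bigl(P(ma,a\pm b)+P(a\pm b,mb)\bigr).
\end{equation}
This formula goes back to Manin \cite{manin}. To obtain it, write $\int_{\pm1/m}^{i\infty}=\int_0^{i\infty}-\int_0^{\pm1/m}$ and substitute $\tau\mapsto\tau/(1\pm m\tau)$ in the last integral. Finally, Siegel \cite{siegel} proved that a modular form of weight $k$ is zero if its Fourier coefficients $a_n$ vanish for $1\leqslant n\leqslant1+\dim\mathcal S_k$.

\begin{lem}\label{evenlem}
For even $k\geqslant4$, the $h_{i,j}$ with $i+j=k$ span a subspace of $N/e^2N$ of dimension $\lfloor(k-2)/6\rfloor+\min(2,\dim\mathcal S_k)$.
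\end{lem}

\begin{proof}
The forms $a^{i-1}b^{j-1}-a^{j-1}b^{i-1}$, for odd $i,j\geqslant3$ with $i+j=k$, span a space of dimension $\lfloor(k-4)/4\rfloor=\lfloor(k-2)/6\rfloor+\dim\mathcal S_k$. Let $P\mapsto h_P$ be the linear map sending these forms to the classes of the $h_{i,j}$. We compute its rank over $\mathbb C$. As in \eqref{gen}, $h_P=\eta(g)$, where
$$g(z^2)=\frac{P(a,z)+P(z,b)+P(b,a)}{a^2-b^2},$$
and $K_0$ divides $g$. By \eqref{e1}, $h_P^\flat=0$ exactly when $P\in\mathcal W$. These $P$ form a complement of $\mathbb C(a^w-b^w)$ in $\mathcal W$. We must show that the rank on this complement is $\min(2,\dim\mathcal S_k)$.

Let $P$ be in the complement. Applying \eqref{per} to $(a+b,\pm(a-b))$ gives
$$P(a+b,2a)+P(2a,a-b)=P(a+b,2b)+P(2b,a-b).$$
This says $g(W_+/4)=g(W_-/4)$. So $h_P^\sharp=0$, and $h_P$ is determined by $\ell'_2(h_P)$ and $\ell'_3(h_P)$.

Let $\rho(P)$ be the coefficient of $a^{w-2}b^2$ in $P$. By \eqref{per}, $P(1+x,1)=P(1+x,x)+P(x,1)=O(x^3)$. Hence \eqref{e3} and \eqref{hecke} give
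\begin{align*}
4m^2(m^2-1)\ell'_m(h_P)&=\tfrac12P_{bb}(m,1)-(m^2+m+1)(m^{w-2}-1)\rho(P),\\
\rho(T_mP)&=\tfrac{m-1}2P_{bb}(m,1)+(m^{w-2}+m^3)\rho(P),
\end{align*}
where $P_{bb}=\partial^2P/\partial b^2$. Therefore
\begin{equation}\label{eis}
4m^2(m^2-1)(m-1)\ell'_m(h_P)=\rho\bigl((T_m-1-m^{k-1})P\bigr).
\end{equation}

The operator on the right kills $a^w-b^w$. Take $P\equiv P_\phi$ modulo $a^w-b^w$, for a normalized eigenform $\phi$. Then \eqref{eis} equals $(a_m(\phi)-1-m^{k-1})\rho(P_\phi)$. Here $\rho(P_\phi)$ is a nonzero multiple of the $L$-value of $\phi$ at $k-3$, which is nonzero by the Euler product.

So we need the rank of the vectors $(a_2(\phi)-1-2^{k-1},\,a_3(\phi)-1-3^{k-1})$. The Eisenstein series has $(a_1,a_2,a_3)=(1,1+2^{k-1},1+3^{k-1})$. Hence this rank is one less than the rank of $(a_1,a_2,a_3)$ on all modular forms of weight $k$. By Siegel's theorem the latter is $\min(3,1+\dim\mathcal S_k)$.
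\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The products $Q_iQ_j$ span $\bar S$, and $q_3=1$. So for every $p\geqslant2$, the products $q_{r_1}\cdots q_{r_p}$ span $S$ modulo $e^2S$. Also $h_{3,j}=h_j$, so the $h_{i,j}$ generate $N$ over $S$ by Lemma \ref{oddlem}.

It follows that the polynomials of Lemma \ref{crit} with $p=2,4,\ldots$ span $ve^3N$ in the relevant degree, and those with $p=3,5,\ldots$ span $ve^4N$. Adding the terms with $p=0$ gives $M'_k=M_k$ for even $k$. Adding those with $p=1$ and using \eqref{triple} gives $M'_k=M_k$ for odd $k$. This proves (2), and the period map gives (1).

Clearly $M_k=0$ for $k\leqslant7$. For $k\geqslant8$, Lemmas \ref{oddlem} and \ref{evenlem} give
$$\dim M_k=\begin{cases}\dim N_{(k-9)/2}-\lfloor(k-9)/6\rfloor,&k\text{ odd},\\
\dim N_{(k-12)/2}+\lfloor(k-2)/6\rfloor+\min(2,\dim\mathcal S_k),&k\text{ even}.\end{cases}$$
We have $\dim\mathcal S_k=0$ for $k=8,10,14$, $\dim\mathcal S_k=1$ for $k=12,16,18,20,22,26$, and $\dim\mathcal S_k\geqslant2$ otherwise. With Lemma \ref{ker} this gives (3).
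\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Since $v$ divides every element of $M_k$, we may assume $n>s$. Put $(i,j,l)=(k-n-s,n-s-1,s-1)$. We must decide whether $u^iv^jt^{2l}$ occurs in some element of $M_k/v$. The minimum in the statement is $\xi=\min(j+l,i+l,i+j)$. Replace $u$ by $-u$, so that
$$e=(uv+t^2)(u+v),\quad A+B=u^2+v^2+2t^2,\quad AB=(uv+t^2)^2,\quad C=(u+v)^2.$$
All elements of $M_k/v$ are divisible by $e^\nu$, so the monomial does not occur if $\xi<\nu$. Assume $\xi\geqslant\nu$.

Call a form of odd degree $\geqslant3$ in $\Q[u,v,t^2]$ \emph{full} if the pure powers of $u$ and $v$ have coefficient zero and all other coefficients are positive. Since $\omega_1+\omega_2=u+v$ and $\omega_1\omega_2=-t^2$, each $eq_r$ is full. By \eqref{h57}, $(u+v)h_5$ and $(u+v)h_7$ have all coefficients positive, so $eh_5$ and $eh_7$ are full.

If $\xi\geqslant p$, our monomial occurs in every product of $p$ full forms of total degree $k-3$. Indeed, give each factor one $t^2$, or one $uv$ once $t^2$ is used up. At least $p$ letters $u,v$ remain. Give one to each factor, and distribute the rest in pieces of degree $2$.

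For odd $k$ we use $eq_{k-8}\cdot eh_5$, and for $k=8,10$ we use $eh_{k-3}$. For even $k\geqslant14$ and $\xi\geqslant3$ we use $e\cdot eq_{k-11}\cdot eh_5$. For $k=12$ and $\xi\geqslant3$ we use $e^3$, which lies in $M_{12}/v$ by the proof of Lemma \ref{evenlem}.

There remain even $k\geqslant12$ with $\xi\in\{1,2\}$, for which we use $eh_r$ with $r=k-3$. By symmetry in $u,v$ we may assume $i+j=1$ or $j+l\leqslant2$. In the first case the coefficient is $h_r^\sharp(0,1)=2(r-1)(1-2^{1-r})-3>0$. In the second case we use $h_r^\flat(1,b)=(r-3)(1+rb/2)+O(b^2)$ and homogeneity. At $u=1$ they give
$$eh_r\equiv(r-3)(v+t^2)\Bigl(1+\frac{r-2}4(v+3t^2)\Bigr)\pmod{(v,t^2)^3},$$
so the coefficient is again positive.
\end{proof}

\end{document}
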